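\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\vn}{\mathrm{vn}}

\title{Grassmannians and classical groups as homotopy retracts of simplicial complexes with subexponentially many vertices}
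\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simplicial models of Grassmannians and classical groups that are obtained by sampling have a number of vertices at least exponential in the dimension. This article shows that subexponentially many vertices suffice if the manifold is required to be a homotopy retract of the complex. Let $X$ be a real or complex Grassmannian of any rank, or one of the groups $\SO(n)$, $\SU(n)$, $\UU(n)$, and let $D\geq 2$ be its dimension. Then $X$ is a homotopy retract of a simplicial complex with $\exp(O(D^{3/4}\log^3D))$ vertices. For the Stiefel manifold of $k$-frames in dimension $n\geq 2k$, we need only $n^{O(k)}$ vertices. The proof uses the decomposition of classifying spaces by stubborn subgroups to find frames whose transition matrices are determined by a few sampled coordinates. The vertices of a fine triangulation are then identified according to these samples.
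\end{abstract}

\section{Introduction}

\subsection{Simplicial models of classical manifolds}

Grassmannians classify vector bundles, and the classical groups carry their transition functions. To compute with maps into such a manifold $X$, one replaces it by a finite simplicial complex $L$. Tinarrage \cite{Tin} recently implemented simplicial approximation to CW complexes for this purpose, and obtained complexes homotopy equivalent to Grassmannians and Stiefel manifolds of dimension at most $5$. Most of that work is devoted to limiting the number of vertices. This raises the question of how fast that number has to grow with the dimension.

We study the question for complexes of which $X$ is a \emph{homotopy retract}: there are maps $X\to|L|\to X$ whose composite is homotopic to the identity. In this situation the cohomology ring of $X$ is a retract of that of $L$, and two maps into $X$ are homotopic exactly when they become homotopic in $|L|$. Hence no information about classifying maps or characteristic classes is lost.

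Given a map $f\colon S\to X$, let $\vn(f)$ be the least number of vertices of a simplicial complex through which $f$ factors up to homotopy. We write $\vn(X)=\vn(\mathrm{id}_X)$. Table~\ref{tab} collects our bounds.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
\textbf{Space} & \textbf{Dimension} & \textbf{Bound on} $\log\vn$\\
\hline
Grassmannian $\GG(k,n)$, $k\leq n/2$ & $\Theta(kn)$ & $O(k\sqrt n\,\log^3n)$\\
$\SO(n)$, $\SU(n)$, $\UU(n)$ & $\Theta(n^2)$ & $O(n^{3/2}\log^3n)$\\
Stiefel manifold $\VV(k,n)$, $k<n$ & $\Theta(kn)$ & $O\big(\frac{kn}{n-k}\log n\big)$\\
\hline
\end{tabular}
\caption{The bounds of Theorem~\ref{th:main}, valid over $\R$ and over $\C$.}
\label{tab}
\end{table}

\subsection{Related work}

General constructions rely on sampling or subdivision. The \v Cech complex of a dense sample recovers the homotopy type of a submanifold \cite{NSW}, and Knudson \cite{Knu} experimented with sampling methods on Grassmannians. For the spaces in Table~\ref{tab}, dense samples have size at least exponential in the dimension. Real projective spaces admit much smaller models. Adiprasito, Avvakumov and Karasev \cite{AAK} triangulated $\R P^D$ with $\exp(O(\sqrt D\log D))$ vertices. This was improved by Frankl, Pach and P\'alv\"olgyi \cite{FPP}, and then brought to the optimal order $\exp(\Theta(\sqrt D))$ by Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{FHMNV}. We are not aware of a subexponential bound for $\GG(n,2n)$, $\SO(n)$ or $\UU(n)$, even for homotopy retracts.

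Lower bounds are usually stated for the \emph{covering type} \cite{KW}, the least number of vertices of a homotopy equivalent complex. Cup products give polynomial bounds for Grassmannians and Lie groups \cite{GMP,DMZ}. The best available bounds are $\exp(\Omega(\sqrt D))$ for a Grassmannian of dimension $D$ and $\exp(\Omega(\sqrt n))$ for $\SO(n)$, $\SU(n)$ and $\UU(n)$ \cite{FHMNV}. They leave open whether exponential growth is forced in high rank.

Several of our tools have precedents. Recording one block of coordinates in full, and a few coordinates in each other block, is the idea behind \cite{AAK}. It also underlies the row-and-column protocol for equality in communication complexity \cite{Amb,BK}. Scoccola and Perea \cite{SP} build classifying maps from approximate cocycles, and Newman \cite{New} shrinks complexes by identifying vertices of the same color. The homotopy-theoretic input is due to Jackowski, McClure and Oliver \cite{JMO} and to Oliver \cite{Oli}.

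\subsection{Contributions}

Our main result, Theorem~\ref{th:main}, gives
\[
\vn(X)\leq\exp\big(O(D^{3/4}\log^3D)\big),\qquad D=\dim X\geq2,
\]
for all real and complex Grassmannians, uniformly in the rank, and for $\SO(n)$, $\SU(n)$ and $\UU(n)$. For Grassmannians, the growth of $\vn$ is therefore superpolynomial and subexponential. Moreover, no obstruction that is inherited by homotopy retracts can give an exponential lower bound on the number of vertices of these manifolds. This applies to cup products, cohomology operations and Lusternik--Schnirelmann category. For Stiefel manifolds with a fixed number of vectors, our bound is polynomial.

The result has the following limits. We do not prove that our complexes are homotopy equivalent to $X$, so the corresponding bounds for the covering type and for triangulations remain open. We count vertices only, not simplices. Finally, the maps are obtained by obstruction theory, and we do not provide an efficient algorithm for them.

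The construction is outlined below. Its three steps are stated in Sections~\ref{sec:frames}, \ref{sec:atlas} and~\ref{sec:identify}, and all proofs are given in Appendix~\ref{sec:proofs}.

\subsection{Overview of the construction}
\label{sec:overview}

\paragraph{Setting.}
Let $\K$ be $\R$ or $\C$, and let $G$ be $\OO(k)$ or $\UU(k)$ accordingly. We assume $n\geq3$. Matrices carry the operator norm, and all implicit constants are absolute. We view $\VV(k,n)$ as the set of $k\times n$ matrices $M$ with $MM^*=I$. For such a matrix and for $a\in G$, set
\[
\Xi(M,a)=I+M^*(a-I)M,
\qquad\text{so that}\qquad
\Xi(gM,gag^{-1})=\Xi(M,a)\quad(g\in G).
\]
We let $X=\Xi(\VV(k,n)\times Z)\cong(\VV(k,n)\times Z)/G$, where $Z\subset G$ is one of the following sets, on which $G$ acts by conjugation.
\begin{description}
\item[Grassmannian case:] $k\leq n/2$ and $Z=\{-I\}$. Then $X=\GG(k,n)$, a $k$-plane being encoded by the reflection that negates it.
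\item[Group case:] $k=n$ and $Z=\SO(n)$ or $\SU(n)$. Then $X=Z$.
\end{description}
A \emph{frame} at $x\in X$ is a matrix $M\in\VV(k,n)$ such that $x=\Xi(M,a)$ for some $a\in Z$. Necessarily $a=MxM^*$. The frames form a principal $G$-bundle over $X$. Two frames at the same point satisfy $M'=gM$, and we call $g=M'M^*$ their \emph{transition}.

\paragraph{Sketch of the approach.}
We attach a short label to each vertex of a fine triangulation, and identify the vertices with equal labels. A label records the images of about $\sqrt n$ test vectors under a frame, that is, about $k\sqrt n$ numbers. The labels are designed to have two properties. First, two adjacent labels determine the transition between their frames, up to a small error. Second, about $n$ labels on a common simplex determine the frames themselves. The first property gives a map from the quotient complex to a larger Grassmannian or group. The second confines the identifications to a low-dimensional skeleton, so that this map can be compressed into $X$.

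\paragraph{The obstacle in high rank.}
Two of our labels share only polylogarithmically many test vectors, whereas $k$ vectors are needed to determine a general element of $G$. We therefore need frames whose transitions are very special. Section~\ref{sec:frames} provides transitions whose rows lie in quasi-polynomially many subspaces of bounded dimension. These frames live over an auxiliary space, assembled from pieces that each have the homology of $X$ at some of the primes. We return to $X$ by localization.

\section{Structured frames with stubborn subgroups}
\label{sec:frames}

\subsection{Stubborn subgroups and their transitions}

\paragraph{Definitions.}
Let $H$ be a compact Lie group and $p$ a prime. All subgroups are closed. A subgroup $P$ is \emph{$p$-toral} if its identity component is a torus and $\pi_0P$ is a $p$-group. It is \emph{$p$-stubborn} if, in addition, $N_H(P)/P$ is finite and has no nontrivial normal $p$-subgroup.

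We call $P$ \emph{rigid} in $H$ if it contains the identity component of its centralizer. Stubborn subgroups and maximal tori are rigid. If $P$ is rigid, then the fixed set $(H/Q)^P$ is finite for every subgroup $Q$, because it is a compact manifold whose tangent spaces vanish. In particular, $N_H(P)/P$ is finite.

Let $\DD$ be a finite union of conjugacy classes of rigid subgroups, with a chosen representative in each class. For an $H$-space $Y$, let $Y_\DD$ be the realization of the simplicial space whose $j$-simplices are
\[
\coprod_{H/P_0\to\dots\to H/P_j}H/P_0\times Y^{P_j}.
\]
Here the $P_i$ are representatives and the arrows are $H$-maps. This is the bar construction of \cite{Elm}. Evaluation gives an $H$-map $Y_\DD\to Y$. The isotropy groups of $Y_\DD$ lie in $\DD$, and $(\mathrm{pt}_\DD)^P$ is contractible for all $P\in\DD$.

\paragraph{Known results.}
We use three facts.
\begin{description}
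\item[(F1)] If $\BB$ is the set of $p$-stubborn subgroups of $H$, then $EH\times_H\mathrm{pt}_\BB\to BH$ induces an isomorphism in $\F_p$-homology \cite[Theorem~1.4]{JMO}.
\item[(F2)] Let $T\subset H$ be a maximal torus. Every $p$-toral subgroup is conjugate into the preimage in $N_H(T)$ of a Sylow $p$-subgroup of $N_H(T)/T$. If $P\subsetneq Q$ are $p$-toral, then $N_Q(P)/P$ is $p$-toral and nontrivial \cite[Appendix]{JMO}.
\item[(F3)] A $p$-stubborn subgroup of $\OO(m)$ or $\UU(m)$ is a product of irreducible groups acting on mutually orthogonal subspaces. Up to conjugacy, each factor is an iterated wreath product $\Gamma\wr(\Z/p)^{r_1}\wr\dots\wr(\Z/p)^{r_j}$, where $\Gamma$ belongs to an explicit list with boundedly many members in each dimension. Every factor contains $-I$, except for a single trivial factor of dimension $1$ in $\OO(m)$ when $p$ and $m$ are odd \cite{Oli}.
\end{description}
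By (F3), for a given $p$ there are $O(d)$ possible factors of dimension $d$.

\paragraph{The collection.}
We return to the setting of Section~\ref{sec:overview}. Let $\Pi$ be the set of primes $p\leq\max(k,2)$, and let $\CC_0$ be the set of maximal tori of $G$. For $p\in\Pi$, let $\CC_p$ consist of $\CC_0$ together with the $p$-stubborn subgroups of all the centralizers $C_G(a)$, $a\in Z$. Set $\CC=\bigcup_{p\in\Pi}\CC_p$. By (F2), we can choose the representatives of $\CC$ inside $N_G(T)$, where $T$ is the standard maximal torus.

\begin{lemma}\label{lem:collection}
The set $\CC$ consists of $e^{O(k)}$ conjugacy classes of rigid subgroups of $G$. For each $P\in\CC$, the space $\K^k$ is an orthogonal sum of pairwise non-isomorphic irreducible $P$-modules $V_i$, and $P$ contains the reflection negating $V_i$ for all but at most one index $i$.
\end{lemma}

The next lemma is the reason for considering these subgroups.

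\begin{lemma}\label{lem:rows}
For each $P\in\CC$ there is a set $\Lambda_P\subset\K^k$, a union of $\exp(O(\log^2n))$ real subspaces of dimension at most $16$, with the following property. If $g\in G$ and $gPg^{-1}\subset N_G(T)$, then all the columns of $g^*$ lie in $\Lambda_P$.
\end{lemma}

\subsection{Reduction to structured frames}

\begin{definition}\label{def:structure}
A \emph{$\CC$-structure} on a map $f\colon S\to X$ consists of an open cover $\{S_P\}$ of $S$, indexed by the representatives of $\CC$, and of a reduction of the pulled-back bundle of frames to $N_G(P)$ over each $S_P$. The elements of this reduction are called \emph{$P$-frames}. We require that:
\begin{enumerate}
\item if $M$ is a $P$-frame at $x$, then $Mf(x)M^*$ centralizes $P$;
\item if $M$ is a $P$-frame and $gM$ is a $Q$-frame at the same point, then one of the groups $gPg^{-1}$ and $Q$ contains the other.
\end{enumerate}
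\end{definition}

For $i\in\Pi\cup\{0\}$, let $X_i=(\VV(k,n)\times Z_{\CC_i})/G$. These are subspaces of $X_\CC=(\VV(k,n)\times Z_\CC)/G$, and they all contain $X_0$. Set $R_p=\Z_{(p)}$ and $R_0=\Z[1/p:p\in\Pi]$.

\begin{proposition}\label{prop:local}
For $i\in\Pi\cup\{0\}$, the map $X_i\to X$ induces isomorphisms in homology and cohomology with coefficients in any local system of $R_i$-modules on $X$.
\end{proposition}

The map $X_\CC\to X$ carries a natural $\CC$-structure. It need not be a homotopy equivalence, but Proposition~\ref{prop:local} allows us to use a skeleton of $X_\CC$ in place of $X$.

\begin{proposition}\label{prop:reduction}
There exist a compact polyhedron $S$ of dimension at most $n^2$ and a map $f\colon S\to X$ with a $\CC$-structure such that $\vn(X)=O(\vn(f)^3)$.
\end{proposition}

\section{Almost constant transitions with sampled coordinates}
\label{sec:atlas}

\subsection{Test vectors}

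Frames will be sampled on vectors that are in general position, in the following quantitative sense.

\begin{lemma}\label{lem:vectors}
Let $m\geq4n$ and $\theta=1/(25nm^2)$. There are unit vectors $u_1,\dots,u_m\in\K^n$ such that, for every unit vector $y$, fewer than $4n$ indices $i$ satisfy $|\langle u_i,y\rangle|\leq\theta$.
\end{lemma}

\subsection{Atlases with few charts}

\begin{definition}
An \emph{$\epsilon$-atlas} for $f\colon S\to X$ is a finite open cover $\{U_\ell\}$ of $S$, together with frames $M_\ell(x)$ at $f(x)$ depending continuously on $x\in U_\ell$, such that each of the maps
\[
M_\ell M_{\ell'}^*\colon U_\ell\cap U_{\ell'}\to G
\qquad\text{and}\qquad
M_\ell fM_\ell^*\colon U_\ell\to Z
\]
has an image of diameter at most $\epsilon$.
\end{definition}

The charts $U_\ell$ may be large and disconnected. To build them, we arrange $O(n)$ test vectors in a square array. A chart prescribes the values of a frame on a few rows and a few columns of the array. The rows of one chart cross the columns of any other, and by Lemma~\ref{lem:rows} the values at these crossings suffice to determine the transition.

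\begin{theorem}\label{th:atlas}
Let $S$ be a compact polyhedron of dimension at most $n^2$, and let $f\colon S\to X$ admit a $\CC$-structure. For every $\epsilon\in(0,1)$, the map $f$ has an $\epsilon$-atlas with at most
\[
\exp\big(O(k\sqrt n\,\log^2n\,\log(n/\epsilon))\big)
\]
charts.
\end{theorem}

The bound does not depend on the number of simplices of $S$, nor on any modulus of continuity of $f$ or of the structure.

\section{Vertex identification as an obstruction problem}
\label{sec:identify}

\subsection{From an atlas to a complex}

The nerve of an atlas retains a vector bundle with an automorphism, but it need not admit a suitable map to $X$. We refine the labels with two further pieces of data. One is the value of the frame on a few more test vectors. The other is the index of a shifted cubical grid whose walls are far from the frame. The cube containing the frame is not recorded, since there are too many cubes. It can nevertheless be recovered from the labels of any simplex with enough vertices.

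\begin{proposition}\label{prop:identify}
There is an absolute constant $c$ with the following property. If $S$ is a compact polyhedron of dimension at most $n^2$ and $f\colon S\to X$ has an $n^{-c}$-atlas with $N$ charts, then $\vn(f)\leq N\,n^{O(k)}$.
\end{proposition}

A point of a Stiefel manifold is its own frame, so no atlas has to be built. The same proof gives the following.

\begin{proposition}\label{prop:stiefel}
For $1\leq k<n$, one has $\vn(\VV(k,n))\leq n^{O(kn/(n-k))}$.
\end{proposition}

\subsection{Full construction}

Combining the three steps yields our main result.

\begin{theorem}\label{th:main}
Let $n\geq3$. Over $\R$ and over $\C$, each of the following manifolds is a homotopy retract of a simplicial complex with at most the stated number of vertices:
\begin{enumerate}
\item $\GG(k,n)$, for $1\leq k\leq n/2$, with $\exp(O(k\sqrt n\,\log^3n))$ vertices;
\item $\SO(n)$, $\SU(n)$ and $\UU(n)$, with $\exp(O(n^{3/2}\log^3n))$ vertices;
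\item $\VV(k,n)$, for $1\leq k<n$, with $n^{O(kn/(n-k))}$ vertices.
\end{enumerate}
In terms of the dimension $D$, these numbers are at most $\exp(O(D^{3/4}\log^3D))$ in the first two cases, and also in the third case when $n-k\geq\sqrt n$.
\end{theorem}

\begin{remark}
By the Postnikov factorization theorem of \cite{FHMNV}, the powers of a cohomology class of degree at most $4$ on a complex with $N$ vertices vanish above degree $O(\log^2N)$. This property passes to homotopy retracts. Applied to the first Stiefel--Whitney, Chern or Pontryagin class of the tautological bundle, it gives
\[
\Omega\big(\sqrt{kn}\big)\leq\log\vn(\GG(k,n))\leq O\big(k\sqrt n\,\log^3n\big).
\]
Thus the exponent is $D^{1/2+o(1)}$ whenever $k=n^{o(1)}$. For $k$ proportional to $n$, we do not know where it lies between $D^{1/2}$ and $D^{3/4}$. We also note that the third bound of Theorem~\ref{th:main} is subexponential only when $(n-k)/\log n\to\infty$.
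\end{remark}

\appendix

\section{Proofs}
\label{sec:proofs}

We use repeatedly that, for $\eta\leq1$, a subset of the unit ball of $\R^d$ has an $\eta$-net with at most $(3/\eta)^d$ points, each point of the subset being at distance less than $\eta$ from the net.

\subsection{Proofs for Section~\ref{sec:frames}}

\begin{proof}[Proof of Lemma~\ref{lem:collection}]
Maximal tori form one conjugacy class and have the stated properties. Let $P$ be $p$-stubborn in $H=C_G(a)$, with $a\in Z$. In the Grassmannian case, $H=G$. If $Z=\SU(n)$, then $H$ is a product of unitary groups. If $Z=\SO(n)$, then
\[
H=\OO(m_-)\times\OO(m_+)\times\textstyle\prod_j\UU(m_j),
\]
where $m_\pm$ is the multiplicity of the eigenvalue $\pm1$, and $m_-$ is even. In all cases $H$ has maximal rank in $G$ and $\pi_0H$ is a $2$-group.

Let $P'$ be the product of the projections of $P$ to the factors of $H$. It is $p$-toral and normalized by $N_H(P)$. If $P\neq P'$, then by (F2) the group $N_{P'}(P)/P$ is a nontrivial normal $p$-subgroup of $N_H(P)/P$, which is impossible. So $P=P'$, and the projections are stubborn. The projections to the unitary factors are rigid, so each of their irreducible factors contains the unit scalars and remains irreducible over $\R$. Now (F3) gives the modules $V_i$ and the reflections. There is at most one exceptional index because $m_-$ is even. The reflections show that the $V_i$ are pairwise non-isomorphic.

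In the group case, this description shows that $a\in P$, whence $C_G(P)\subset H$. This inclusion is trivial in the Grassmannian case. Since $P$ is rigid in $H$, it is rigid in $G$.

Last, the conjugacy class of $P$ is determined by its list of irreducible factors. There are at most $2^k$ sequences of dimensions $(d_i)$ with sum $k$. For each prime of $\Pi$, each sequence accounts for $\prod_iO(d_i)=e^{O(k)}$ lists.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rows}]
We let $G$ act on $\C^k$, complexifying the $V_i$ when $\K=\R$. The torus $T$ splits $\C^k$ into $k$ orthogonal lines with distinct weights, and $N_G(T)$ permutes them. If $gPg^{-1}\subset N_G(T)$, then $P$ permutes their images under $g^{-1}=g^*$. Let $u$ be a unit vector spanning one of these images. Any two lines in the $P$-orbit of $\C u$ are equal or orthogonal. We show that $u$ lies in one of few small subspaces that depend only on $P$.

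Write $u=\sum u_i$ with $u_i\in V_i$. If $P$ contains the reflection $\sigma_i$ negating $V_i$, then $\langle u,\sigma_iu\rangle=1-2\|u_i\|^2$ has modulus $0$ or $1$. Hence $\|u_i\|^2\in\{0,\frac12,1\}$. The same holds for the exceptional index, since these numbers sum to $1$. Therefore $u$ lies in a sum $W$ of at most two of the $V_i$. There are at most $k^2$ choices for $W$, and Schur's lemma gives $\dim_\C\mathrm{End}_P(W)\leq8$.

Let $p$ be a prime for which $P$ is $p$-toral. The stabilizer of $\C u$ in $P$ has index at most $k$, so it contains the identity component. It is thus the last term of a chain
\[
P=P_0\supset P_1\supset\dots\supset P_j,\qquad j\leq\log_2k,
\]
in which each group is normal of index $p$ in the previous one. Let $\psi$ be the character of $P_j$ on $\C u$. The span $W_i$ of $P_iu$ is the $P_i$-module induced from $\psi$. For $i<j$ it is induced from $P_{i+1}$, so $W_i\otimes\chi\cong W_i$ for a character $\chi$ of $P_i$ with kernel $P_{i+1}$. Thus $\chi$ occurs in the $P_i$-module $\mathrm{End}(\C^k)$. This leaves at most $k^2$ choices for $P_{i+1}$ once $P_i$ is known. Given $P_j$, there are at most $k$ choices for $\psi$.

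Altogether there are $\exp(O(\log^2n))$ possible triples $(W,P_j,\psi)$. The vector $u$ lies in the $\psi$-eigenspace of $P_j$ in $W$. By Frobenius reciprocity, the complex dimension of this eigenspace is
\[
\dim\mathrm{Hom}_P(W_0,W)\leq\dim\mathrm{End}_P(W)\leq8.
\]
If $\K=\C$, each standard basis vector spans a weight line, and we let $\Lambda_P$ be the union of these eigenspaces. If $\K=\R$, each standard basis vector is the real part of a vector in a weight line, and we take the real parts of the eigenspaces.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $H=C_G(a)$ with $a\in Z$, let $p$ be any prime, and let $\BB$ be the set of $p$-stubborn subgroups of $H$. We establish two claims about the $H$-space $E=\mathrm{pt}_\BB$.

\begin{claim}\label{cl:acyclic}
The space $E$ is $\Z_{(p)}$-acyclic.
\end{claim}

The homology of $E$ is finitely generated in each degree, so it suffices to consider $\F_p$-coefficients. Suppose first that $\pi_0H$ is a $p$-group. If $\widetilde H_j(E;\F_p)$ were the first nonzero reduced homology group, its coinvariants under $\pi_0H$ would be nonzero. By the Serre spectral sequence, they equal $H_{j+1}(BH,EH\times_HE;\F_p)$, and this contradicts (F1).

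Otherwise $p$ is odd, since $\pi_0H$ is a $2$-group. Then $H$ and its identity component $H^\circ$ have the same $p$-stubborn subgroups. Now, two equivariant CW complexes are equivariantly homotopy equivalent as soon as their isotropy groups lie in a set $\DD$ and their $Q$-fixed sets are contractible for all $Q\in\DD$. Indeed, maps and homotopies can then be built cell by cell. Hence $E$ is homotopy equivalent to the corresponding space for $H^\circ$, and the first case applies.

\begin{claim}\label{cl:fixed}
If $Q\subset H$ is rigid and $p$-toral, then $E^Q$ is contractible.
\end{claim}

We adapt the argument of Bouc \cite{Bouc}. The space $E^Q$ is the nerve of the category of orbits $H/P$, with $P\in\BB$ a representative, equipped with a $Q$-fixed point. Taking isotropy groups is an equivalence from this category to the poset $\BB_{\geq Q}$ of stubborn subgroups containing $Q$. This poset is finite because $Q$ is rigid.

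Call a $p$-toral subgroup $A\supset Q$ \emph{bad} if $\BB_{\geq A}$ is not contractible. Consider a chain of bad subgroups, and let $A_\infty$ be the closure of its union. By (F2) the members of the chain are solvable of bounded derived length. So $A_\infty$ is solvable, and its identity component is a torus. Some member of the chain surjects onto $\pi_0A_\infty$, so $A_\infty$ is $p$-toral. By finiteness, $\BB_{\geq A_\infty}=\BB_{\geq A}$ for some member $A$, so $A_\infty$ is bad. Hence, if $Q$ is bad, Zorn's lemma provides a maximal bad subgroup $A$.

This subgroup is rigid. It is not stubborn, for otherwise $\BB_{\geq A}$ would have a least element. Thus the finite group $N_H(A)/A$ has a nontrivial normal $p$-subgroup $A^+/A$. Let $\mathcal P$ be the poset of $p$-toral subgroups strictly containing $A$. By (F2), the inclusions
\[
A'\supset N_{A'}(A)\subset N_{A'}(A)\,A^+\supset A^+\qquad(A'\in\mathcal P)
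\]
take place in $\mathcal P$, and they contract it. The inclusion $\BB_{\geq A}\to\mathcal P$ has fibers $\BB_{\geq A'}$, which are contractible by maximality of $A$. By Quillen's fiber lemma \cite{Qui}, $\BB_{\geq A}$ is contractible. This contradiction proves the claim.

\smallskip
We now fix $i\in\Pi\cup\{0\}$. Take $p=i$ if $i\in\Pi$, and any prime $p\notin\Pi$ if $i=0$. The set $\DD=\{P\in\CC_i: P\subset H\}$ consists of rigid $p$-toral subgroups of $H$, and it contains $\BB$. For $i\in\Pi$ this holds by definition. For $i=0$, the prime $p$ does not divide the order of the Weyl group of $H$. By (F2), a $p$-stubborn subgroup then lies in a maximal torus, and by rigidity it equals that torus.

The fiber of $(G/H)_{\CC_i}\to G/H$ over the base point is the bar construction on the category of $G$-maps $G/P\to G/H$. This category is equivalent to that of the orbits $H/P$ with $P\in\DD$. So the fiber is an $H$-CW complex with isotropy groups in $\DD$ and with contractible $Q$-fixed sets for $Q\in\DD$. By Claim~\ref{cl:fixed}, $E$ has the same two properties, so the two spaces are homotopy equivalent. By Claim~\ref{cl:acyclic}, applied to every admissible $p$, the fiber is $R_i$-acyclic.

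In the Grassmannian case $H=G$, and $X_i\to X$ is a bundle with this fiber. The Serre spectral sequence concludes. In the group case, $X_i\to X$ is the map $Z_{\CC_i}\to Z$. The manifold $Z$ is a finite $G$-CW complex \cite{Ill}, whose orbits are of the form $G/H$ with $H$ as above. The functor $Y\mapsto Y_{\CC_i}$ commutes with the attachment of $G$-cells, because fixed sets do. The result holds over each orbit, and follows for $Z$ by induction on the cells and the Mayer--Vietoris sequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $D=\dim X$, so that $2\leq D\leq n^2-1$.

\smallskip\noindent\emph{The structure.}
A point $\zeta\in Z_\CC$ is represented by a chain $G/P_0\to\dots\to G/P_j\to Z$ of $G$-maps, a point of $G/P_0$, and barycentric coordinates $(t_i)$. The images $h_iP_i\in G/P_i$ of this point have nested isotropy groups $h_iP_ih_i^{-1}$, all of which fix the image of $\zeta$ in $Z$. Given a representative $P$, consider the open set of those $\zeta$ for which some index $i$ satisfies $P_i=P$ and $t_i>0$. Nested conjugate subgroups of a compact Lie group are equal. Hence $\zeta\mapsto h_iN_G(P)$ is a well-defined continuous $G$-map on this open set.

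We declare $M$ to be a $P$-frame at $[M,\zeta]\in X_\CC$ when this map sends $\zeta$ to the identity coset. The two conditions of Definition~\ref{def:structure} are the two properties of the isotropy groups just noted. So $X_\CC\to X$ has a $\CC$-structure.

The space $X_\CC$ is connected, since all the $X_i$ are connected and contain $X_0$. It is built by attaching, for each $j$, finitely many products of $\Delta^j$ with a compact manifold. It thus has the homotopy type of a CW complex with finite skeleta. Choose a connected compact polyhedron $S$ of dimension at most $D+1$ and a map $S\to X_\CC$ such that, up to homotopy, $X_\CC$ is obtained from $S$ by attaching cells of dimension at least $D+2$. Let $f\colon S\to X$ be the composite, with the pulled-back structure.

\smallskip\noindent\emph{The fundamental group.}
Suppose that $f$ factors through $r\colon|L|\to X$, where $L$ has $N$ vertices. We may assume that $L$ is connected. Then $\pi_1L$ is generated by at most $N^2$ edge loops of length at most $2N$. Since $\pi_1X$ has order at most $2$, Schreier's lemma shows that the kernel of $\pi_1L\to\pi_1X$ is generated by $O(N^2)$ edge loops of length $O(N)$. We attach a disk along each of them, triangulated as a collar and a cone with $O(N)$ new vertices, and we extend $r$. The new complex, still denoted by $L$, has $O(N^3)$ vertices, and $r$ is injective on $\pi_1$. It remains to show that $r$ has a section up to homotopy.

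Consider the Moore--Postnikov factorization $|L|\to B\to X$ in which the first map is $(D+1)$-connected, and the second is a fibration whose fiber $\Phi$ has no homotopy above degree $D$. A section of $B\to X$ lifts to $|L|$ up to homotopy, because $\dim X=D$. So it suffices to find such a section. The lift $S\to B$ of $f$ extends over cells of dimension at least $D+2$. We obtain a lift $\varphi\colon X_\CC\to B$ of the map $X_\CC\to X$.

Apply Proposition~\ref{prop:local} with coefficients $R_i[\pi_1X]$. In degree $0$, it shows that $\pi_1B\to\pi_1X$ is surjective, hence bijective. In degree $2$, it shows that the map of universal covers is surjective on $H_2(-;R_i)$ for every $i$, hence on $H_2(-;\Z)$. So $\pi_2B\to\pi_2X$ is surjective, and $\Phi$ is simply connected.

\smallskip\noindent\emph{Gluing the primes.}
Let $B_i\to X$ and $B_\Q\to X$ be the fiberwise localizations of $B$ at $R_i$ and at $\Q$ \cite{BoKa,May}. The rings $R_i$ correspond to a finite partition of the set of primes. Therefore $B$ is fiberwise equivalent to the homotopy fiber product of the $B_i$ over $B_\Q$.

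The obstructions to extending $\varphi|_{X_i}$ to a section of $B_i$ lie in the groups $H^{j+1}(X,X_i;\pi_j\Phi\otimes R_i)$, where $X_i\to X$ is regarded as an inclusion. They vanish by Proposition~\ref{prop:local}. So there is a section $s_i$ of $B_i$ whose pullback to $X_i$ is vertically homotopic to the lift given by $\varphi$. The images of all the $s_i$ in $B_\Q$ become vertically homotopic over $X_0$, since they all come from $\varphi|_{X_0}$. As the groups $H^j(X,X_0;\pi_j\Phi\otimes\Q)$ vanish, they are vertically homotopic over $X$. The $s_i$, together with homotopies from their images to the image of $s_0$, form a section of the homotopy fiber product. Hence $B\to X$ has a section.
\end{proof}

\subsection{Proofs for Section~\ref{sec:atlas}}

\begin{proof}[Proof of Lemma~\ref{lem:vectors}]
Identify $\K^n$ with $\R^d$, where $d\leq2n$. It suffices to treat the real inner product. Draw the $u_i$ independently and uniformly on the unit sphere. For a fixed unit vector $y$, the event $|\langle u_i,y\rangle|\leq2\theta$ has probability at most $2\theta\sqrt d$. If the conclusion fails, then some point of a $\theta$-net of the sphere satisfies this inequality for $4n$ indices. The probability of this is at most
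\[
(3/\theta)^{2n}\,m^{4n}\,(2\theta\sqrt d)^{4n}\leq(24nm^2\theta)^{2n}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:atlas}]
Let $r=\lceil4\sqrt n\rceil$. Apply Lemma~\ref{lem:vectors} with $m=r^2$, and index the vectors as $u_{ij}$ with $1\leq i,j\leq r$. Here $\theta=n^{-O(1)}$. For a unit vector $y\in\K^n$, let $\mu_i(y)$ be the $\lceil r/2\rceil$-th largest of the numbers $|\langle u_{ij},y\rangle|$, $1\leq j\leq r$. It is a continuous function of $y$. A row $i$ with $\mu_i(y)\leq\theta$ contains at least $r/2$ entries that are at most $\theta$. So there are fewer than $8n/r\leq r/2$ such rows.

For each representative $P$, let $\mathcal N_P$ be the union of $(\theta/4)$-nets in the unit spheres of all sums of two of the subspaces forming $\Lambda_P$. These sums have dimension at most $32$, so $|\mathcal N_P|\leq\exp(O(\log^2n))$.

Choose a finite open cover $\{O_\alpha\}$ of $S$, colored with $n^2+1$ colors, such that sets of the same color have disjoint closures, and such that each closure $\overline O_\alpha$ carries a continuous $P_\alpha$-frame $M_\alpha$ for some representative $P_\alpha$. One obtains such a cover by slightly shrinking the open stars of the barycentric subdivision of a fine triangulation. For $x\in S$, define the set of unit vectors
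\[
\mathcal W(x)=\{M_\alpha(x)^*w:\ x\in\overline O_\alpha,\ w\in\mathcal N_{P_\alpha}\}.
\]
It has at most $\exp(O(\log^2n))$ elements.

\smallskip\noindent\emph{Choice of rows and columns.}
Let $\rho=O(\log^2n)$ be an integer such that $2^\rho>(r+1)|\mathcal W(x)|$ for all $x$. We say that a pair $(I,J)$ of nonempty subsets of $\{1,\dots,r\}$, each of size at most $\rho$, is \emph{valid} at $x$ if every $y\in\mathcal W(x)$ satisfies
\begin{equation}\label{eq:valid}
\max_{i\in I}\mu_i(y)>\theta
\qquad\text{and}\qquad
\max_{j\in J}|\langle u_{ij},y\rangle|>\mu_i(y)-\frac\theta2\quad\text{for all }1\leq i\leq r.
\end{equation}
A uniformly random index witnesses any one of these $r+1$ conditions with probability at least $1/2$. Drawing $\rho$ rows and $\rho$ columns independently, the union bound shows that some pair is valid at $x$. Moreover, the set of points where a given pair is not valid is a finite union of closed subsets of the $\overline O_\alpha$. So validity is an open condition.

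The second condition in \eqref{eq:valid} concerns all rows. Hence, if $(I,J)$ and $(I',J')$ are both valid at $x$, then
\begin{equation}\label{eq:cross}
\max_{(i,j)\in I\times J'}|\langle u_{ij},y\rangle|>\frac\theta2\qquad\text{for all }y\in\mathcal W(x).
\end{equation}

\smallskip\noindent\emph{The charts.}
Set $\eta=\epsilon\theta/(16\sqrt k)$. A label $\ell$ consists of:
\begin{itemize}
\item a color, a representative $P$, and a pair $(I,J)$;
\item for each $(i,j)$ with $i\in I$ or $j\in J$, a point $z_{ij}$ of a fixed $\eta$-net of the unit ball of $\K^k$;
\item a point $a$ of a fixed $(\epsilon/2)$-net of the centralizer $C_G(P)$.
\end{itemize}
Let $U_\ell$ be the set of points $x$ at which $(I,J)$ is valid and which lie in a set $O_\alpha$ of the given color, with $P_\alpha=P$, such that
\[
\|M_\alpha(x)u_{ij}-z_{ij}\|<\eta\quad\text{for all recorded }(i,j),
\qquad
\|M_\alpha(x)f(x)M_\alpha(x)^*-a\|<\epsilon/2.
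\]
The index $\alpha$ is unique, and we set $M_\ell(x)=M_\alpha(x)$. The sets $U_\ell$ are open. They cover $S$ by the first condition of Definition~\ref{def:structure}. By construction, $M_\ell fM_\ell^*$ varies by at most $\epsilon$.

By Lemma~\ref{lem:collection} and Schur's lemma, $C_G(P)$ is a product of at most $k$ unit spheres of $\R$, $\C$ or the quaternions. So the number of labels is at most
\[
(n^2+1)\cdot e^{O(k)}\cdot r^{2\rho}\cdot(3/\eta)^{2k\cdot2\rho r}\cdot(6/\epsilon)^{4k},
\]
which is within the announced bound.

\smallskip\noindent\emph{The transitions.}
Consider two overlapping charts $\ell$ and $\ell'$, with data $(P,I,J)$ and $(Q,I',J')$. By the second condition of Definition~\ref{def:structure}, and after exchanging the charts if necessary, $P$ is conjugate to a subgroup of $Q$. Write $g=M_{\ell'}M_\ell^*$. Then $gPg^{-1}\subset Q$ at every point of the overlap, because the opposite inclusion would force equality. Since $Q\subset N_G(T)$, the columns of $g^*$ lie in $\Lambda_P$.

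Let $x,x'\in U_\ell\cap U_{\ell'}$, and write $M=M_\ell(x)$ and $M'=M_\ell(x')$. Every $(i,j)\in I\times J'$ is recorded by both labels. Hence
\[
\|Mu_{ij}-M'u_{ij}\|\leq2\eta
\qquad\text{and}\qquad
\|g(x)Mu_{ij}-g(x')M'u_{ij}\|\leq2\eta,
\]
and so $\|(g(x)-g(x'))Mu_{ij}\|\leq4\eta$. Let $w$ be a nonzero column of $g(x)^*-g(x')^*$. We have just shown that
\[
|\langle u_{ij},M^*w\rangle|\leq4\eta\qquad\text{for all }(i,j)\in I\times J'.
\]
On the other hand, $w$ is a difference of two vectors of $\Lambda_P$. Thus $w/\|w\|$ is within $\theta/4$ of some $w_0\in\mathcal N_P$, and $M^*w_0\in\mathcal W(x)$. By \eqref{eq:cross}, some $(i,j)\in I\times J'$ satisfies $|\langle u_{ij},M^*w\rangle|\geq\|w\|\theta/4$. Therefore $\|w\|\leq16\eta/\theta=\epsilon/\sqrt k$. This holds for all $k$ columns, so $\|g(x)-g(x')\|\leq\epsilon$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:identify}}

\begin{proof}[Proof of Propositions~\ref{prop:identify} and~\ref{prop:stiefel}]
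We treat the Stiefel manifold as a third case, with the following conventions. We take $S=X=\VV(k,n)$ and $f=\mathrm{id}$. The atlas has a single chart, with $M_\ell(x)=x$. We set $\Xi(M,a)=M$, and the matrices $a_\ell$ below are ignored.

For $m\geq n$, let $Y_m$ be $\GG(k,m)$ in the Grassmannian case, $\OO(m)$ or $\UU(m)$ in the group case, and $\VV(k,m)$ in the Stiefel case. The formula for $\Xi$ sends $\VV(k,m)\times Z$ to $Y_m$. Padding frames with zero columns is compatible with the standard inclusion $Y_n\subset Y_m$. We have $X=Y_n$, except in the group case, where $X$ is a retract of $Y_n$. It is therefore enough to factor $f$ as a map to $Y_n$.

Set $s=n-1$ in the group case and $s=n-k$ otherwise. We use two standard facts. First, the pair $(Y_m,Y_n)$ is $(s-1)$-connected. Second, a convex combination of points of $Y_m$ at mutual distances less than $1$ has full rank, and the isometric factor of its polar decomposition lies in $Y_m$. We denote this factor by $\mathrm{pol}$. It is continuous and compatible with the inclusion $Y_n\subset Y_m$.

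\smallskip\noindent\emph{Parameters.}
Apply Lemma~\ref{lem:vectors} to obtain $(n^2+1)\lceil4n/s\rceil$ test vectors, with $\theta=n^{-O(1)}$. Split them into blocks $B_0,\dots,B_{n^2}$ of equal size. Let $d=2n^2$, and set
\[
\delta=\frac{c_0}{n},\qquad\gamma=\frac{\delta}{2d+2},\qquad\epsilon=\frac{\gamma\theta}{6},
\]
where $c_0$ is a small absolute constant, fixed below. We choose $c$ so that $n^{-c}\leq\epsilon$. For each nonempty chart and each nonempty overlap, fix a value $a_\ell$ of $M_\ell fM_\ell^*$ and a value $g_{\ell\ell'}$ of $M_\ell M_{\ell'}^*$. For charts with a common point, we have
\begin{equation}\label{eq:cocycle}
\|g_{\ell\ell''}-g_{\ell\ell'}g_{\ell'\ell''}\|\leq3\epsilon
\qquad\text{and}\qquad
\|a_\ell-g_{\ell\ell'}a_{\ell'}g_{\ell\ell'}^{-1}\|\leq4\epsilon.
\end{equation}

A $k\times n$ matrix has at most $d$ real coordinates. For $0\leq j\leq d$, let $\Gamma_j$ be the cubical grid whose walls are the hyperplanes where a coordinate takes a value in $\delta(\Z+j/(d+1))$. A given coordinate is at distance less than $\gamma$ from the walls of at most one grid. Hence every matrix is at distance at least $\gamma$ from all the walls of some grid.

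\smallskip\noindent\emph{The labels.}
Let $K$ be the barycentric subdivision of a fine triangulation of $S$. Its vertices have colors $e(v)\in\{0,\dots,n^2\}$, which are distinct on each simplex. We take $K$ so fine that the closed star of each vertex $v$ lies in a chart $U_{\ell(v)}$, and that $M_{\ell(v)}$ and $f$ vary by at most $\epsilon$ on this star. Write $M_v=M_{\ell(v)}(v)$. Adjacent vertices satisfy
\begin{equation}\label{eq:adjacent}
\|M_v-g_{\ell(v)\ell(v')}M_{v'}\|\leq2\epsilon.
\end{equation}
Choose a grid $\Gamma_{j(v)}$ whose walls are at distance at least $\gamma$ from $M_v$, and let $C(v)$ be the cube of this grid that contains $M_v$. Let $z(v)$ be the list of the vectors $M_vu$, $u\in B_{e(v)}$, each rounded to a fixed $\epsilon$-net of the unit ball of $\K^k$. Define
\[
h(v)=\big(e(v),\ell(v),j(v),z(v)\big)
\qquad\text{and}\qquad
\tilde h(v)=\big(h(v),C(v)\big).
\]
Let $L$ and $\tilde L$ be the complexes whose simplices are the images of the simplices of $K$ under $h$ and $\tilde h$. Forgetting the cube gives a simplicial map $q\colon\tilde L\to L$. It is injective on each simplex, and every simplex of $L$ is in its image. The number of vertices of $L$ is
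\[
N_L\leq(n^2+1)\,N\,(d+1)\,(3/\epsilon)^{2k\lceil4n/s\rceil}=N\,n^{O(kn/s)}.
\]
In all three cases this is the announced bound. We show that $f$ factors through $L$.

\begin{claim}\label{cl:injective}
The map $q$ is a bijection between the simplices of $\tilde L$ and of $L$ that have at least $s$ vertices.
\end{claim}

Let $\{v_i\}$ and $\{v_i'\}$ be simplices of $K$ with at least $s$ vertices and with $h(v_i)=h(v_i')$ for all $i$. By symmetry, it suffices to prove that $C(v_1)=C(v_1')$. For $u\in B_{e(v_i)}$ we have $\|M_{v_i}u-M_{v_i'}u\|\leq2\epsilon$. Applying \eqref{eq:adjacent} in both simplices, with the same matrix $g_{\ell(v_1)\ell(v_i)}$, we get
\[
\|(M_{v_1}-M_{v_1'})u\|\leq6\epsilon.
\]
The colors $e(v_i)$ are distinct, so this holds for at least $4n$ test vectors. By Lemma~\ref{lem:vectors}, each row of $M_{v_1}-M_{v_1'}$ has norm less than $6\epsilon/\theta=\gamma$. The two vertices use the same grid, and $M_{v_1}$ is at distance at least $\gamma$ from its walls. So the two matrices lie in the same cube, which proves the claim.

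\smallskip
By Claim~\ref{cl:injective}, $|L|$ is the pushout of $|\tilde L|\supset|\tilde L^{(s-2)}|\to|L^{(s-2)}|$, where the superscripts denote skeleta. Since the first map is a cofibration, this is also a homotopy pushout. Consequently, the mapping cylinder $\mathrm{Cyl}(q)$ is homotopy equivalent, relative to $|\tilde L|$, to a complex obtained from $|\tilde L|$ by attaching cells of dimension at most $s-1$.

\smallskip\noindent\emph{A map on the cylinder.}
For each vertex $b$ of $\tilde L$, choose a vertex $v$ of $K$ above it and set $M_b=M_v$. Another choice changes $M_b$ by at most the diameter of a cube, which is at most $2n\delta$. We write $a_b$ and $g_{bb'}$ for the matrices attached to the charts of vertices $b,b'$ of $\tilde L$ or $L$.

Let $\xi\in|\tilde L|$ have barycentric coordinates $(\xi_b)$, and let $(t_w)$ be those of $q(\xi)$, where $w$ ranges over the vertices of $L$. Let $m=n+kN_L$. For $\xi_b>0$ and $\tau\in[0,\pi/2]$, define the block row
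\[
\Psi_b(\xi,\tau)=\Big(\cos\tau\cdot M_b\ \Big|\ \big(\sin\tau\cdot\sqrt{t_w}\,g_{bw}\big)_w\Big)\in\VV(k,m),
\]
in which the blocks with $t_w=0$ are zero. The support of $\xi$ is the image of a simplex of $K$. So \eqref{eq:cocycle} and \eqref{eq:adjacent} give, for $b,b'$ in this support,
\[
\|\Psi_b-g_{bb'}\Psi_{b'}\|\leq(2\epsilon+4n\delta)+3\epsilon.
\]
The map $\Xi$ is Lipschitz with an absolute constant, and it is invariant under $g_{bb'}$ (which is the identity in the Stiefel case). Together with \eqref{eq:cocycle}, this shows that the points $\Xi(\Psi_b,a_b)\in Y_m$ are at mutual distances $O(c_0)$. For $c_0$ small enough, we can therefore define
\[
F(\xi,\tau)=\mathrm{pol}\Big(\sum_{\xi_b>0}\xi_b\,\Xi\big(\Psi_b(\xi,\tau),a_b\big)\Big)\in Y_m.
\]
This formula is continuous on each closed simplex and compatible with faces. The value $F(\xi,0)$ lies in $Y_n$, and $F(\xi,\pi/2)$ depends only on $q(\xi)$. Thus $F$ is a map of pairs
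\[
(\mathrm{Cyl}(q),|\tilde L|)\to(Y_m,Y_n).
\]
Since $(Y_m,Y_n)$ is $(s-1)$-connected, $F$ is homotopic relative to $|\tilde L|$ to a map into $Y_n$. Restricting this map to $|L|$ gives $r\colon|L|\to Y_n$ with $r\circ q\simeq F(\cdot,0)$.

\smallskip\noindent\emph{Conclusion.}
Let $x\in S$ lie in a simplex of $K$ with a vertex $v$, and let $b=\tilde h(v)$. Then $f(x)$ is within $\epsilon$ of $f(v)=\Xi(M_v,M_vf(v)M_v^*)$, which is in turn within $O(c_0)$ of $\Xi(M_b,a_b)$. For $c_0$ small enough, linear interpolation followed by $\mathrm{pol}$ is a homotopy from $f$ to $F(\tilde h(\cdot),0)$. Hence $f\simeq r\circ q\circ\tilde h=r\circ h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $X$ be $\GG(k,n)$, $\SO(n)$ or $\SU(n)$, with $k=n$ for the groups. Take the map $f\colon S\to X$ of Proposition~\ref{prop:reduction}. By Theorem~\ref{th:atlas}, it has an $n^{-c}$-atlas with $N\leq\exp(O(k\sqrt n\log^3n))$ charts. Proposition~\ref{prop:identify} gives $\vn(f)\leq N\,n^{O(k)}$, and therefore
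\[
\vn(X)=O(\vn(f)^3)\leq\exp\big(O(k\sqrt n\,\log^3n)\big).
\]
The group $\UU(n)$ is homeomorphic to $\SU(n)\times S^1$. A product of two complexes can be triangulated on the product of their vertex sets, so $\vn(\UU(n))\leq3\,\vn(\SU(n))$. The third bound is Proposition~\ref{prop:stiefel}.

Finally, $D=\Theta(kn)$ in all cases, and $k\sqrt n\leq(kn)^{3/4}$. When $n-k\geq\sqrt n$, we also have $kn/(n-k)\leq k\sqrt n$. This gives the bounds in terms of $D$.
\end{proof}

\end{document}
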